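# Perron–Frobenius Spectrum of an Individual Sample in a Weak Random Magnetic Field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a classical particle on a torus of side $L$ in a frozen, smooth random magnetic field of strength $\varepsilon$. Izyumov and Simons argued that the slow relaxation modes of a single such sample are those of diffusion in the angle of the velocity. We prove this in operator norm, for the resolvent of the regularised Liouville operator, when $L\ge\varepsilon^{-2/3-\delta}$. The regulator may be as small as $\exp(-\varepsilon^{-\kappa})$ and the sample as large as $\exp(\varepsilon^{-\kappa})$. This determines the low eigenvalues, with multiplicities, in the ballistic, crossover and diffusive regimes. The exponent $2/3$ is sharp: in smaller samples a resonance island makes the effective description fail.

## I. INTRODUCTION

The ballistic $\sigma$-model [1] expresses the spectral statistics of a chaotic quantum system through the relaxation modes of its classical limit. The Liouville operator is antihermitian, so these modes appear only after a regulator is added. They are meaningful to the extent that they do not depend on it.

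Izyumov and Simons [2] addressed this problem for a particle in a weak random magnetic field. They eliminated the rapidly varying modes to second order in the field and obtained an irreversible kinetic operator containing angular diffusion. They identified its spectrum with the low-lying Perron–Frobenius spectrum of an *individual* sample, for any size well above the correlation length. The calculation is formal. It does not estimate the omitted terms, and it assumes ergodicity, thereby excluding slow modes concentrated on small regular regions.

Other physical work singles out the Lyapunov length. Aleiner and Larkin [3] used weak angular diffusion as a regulator and explained how the divergence of trajectories amplifies it. Gornyi and Mirlin, and Efetov and Kogan [4], derived field theories by averaging over smooth disorder. The corresponding $\varepsilon^{-2/3}$ scaling of neighbouring rays was analysed by White [5].

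The closest rigorous results concern random potentials in infinite space. Momentum diffusion was proved by Kesten and Papanicolaou [6] for $d\ge3$, and by Dürr, Goldstein and Lebowitz and by Komorowski and Ryzhik [7] for $d=2$. Self-averaging and spatial diffusion are known for $d\ge3$ [8]. These theorems describe the evolution of prescribed initial data. They cannot locate eigenvalues, since an eigenfunction may be adapted to the sample on arbitrarily fine scales. For Anosov flows, regularised spectra are known to converge to Ruelle resonances [9], but our phase space is a three-torus, which carries no Anosov flow. We know of no earlier proof of the spectral assertion of Ref. [2], nor of its range of validity.

To state our results, set the speed to one and let $\Gamma=\mathbb T_L^2\times S^1$, with points $z=(\mathbf r,\phi)$, $\mathbf r=(x,y)$. The cyclotron frequency is $\varepsilon B$, where $B=\psi*W$ and $W$ is white noise on the torus. The function $\psi\ne0$ is real, smooth, radial and supported in the unit disc, and $\int\psi=0$. Thus $\psi$ is the divergence of a smooth field supported in the disc. Consequently $B=\nabla\cdot\mathbf A$ with $\mathbf A$ a Gaussian field of finite range, and the total flux vanishes. Put

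$$\psi_1(y)=\int\psi(x,y)\,dx,\qquad \gamma(\rho)=\int\psi_1(y)\psi_1(y+\rho)\,dy .$$

With $\mathbf n=(\cos\phi,\sin\phi)$, we compare the following operators on $L^2(\Gamma)$:

$$\mathcal L_u=\mathbf n\cdot\nabla+\varepsilon B\,\partial_\phi-u\,\partial_\phi^2,\tag{1}$$

$$\mathcal L_{\rm eff}=\mathbf n\cdot\nabla-\nu\,\partial_\phi^2,\qquad \nu=\frac1{\tau_{tr}}=\frac{\varepsilon^2\gamma(0)}2 .\tag{2}$$

The rate $\nu>0$ is the Born value, the integral of the covariance of $\varepsilon B$ along a half-line.

**Theorem 1.** *For every $\delta>0$ there is $\kappa>0$ such that the following holds for small $\varepsilon$. Let*
$$\varepsilon^{-2/3-\delta}\le L\le \exp(\varepsilon^{-\kappa}),\qquad \exp(-\varepsilon^{-\kappa})\le u\le\varepsilon^4 .$$
*Then, with probability at least $1-\exp(-\varepsilon^{-\kappa})$,*

$$\sup_{0<\lambda\le\varepsilon^2}\big\|\lambda(\lambda+\mathcal L_u)^{-1}-\lambda(\lambda+\mathcal L_{\rm eff})^{-1}\big\|\le\varepsilon^\kappa .\tag{3}$$

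**Corollary.** *Let $\varepsilon\to0$ with $L,u$ in these ranges. The following limits hold in probability, in bounded regions of the complex plane and with algebraic multiplicities.*

1. *If $L/\tau_{tr}\to0$, the eigenvalues of $\tau_{tr}\mathcal L_u$ tend to $j^2$, $j\in\mathbb Z$.*
2. *If $L/\tau_{tr}\to s\in(0,\infty)$, they tend to those of the Mathieu operators $-\partial_\phi^2+2\pi i|\mathbf j|s^{-1}\cos\phi$, $\mathbf j\in\mathbb Z^2$.*
3. *If $L/\tau_{tr}\to\infty$, the eigenvalues of $\mathcal L_u/[D(2\pi/L)^2]$, where $D=\tau_{tr}/2$, tend to $|\mathbf j|^2$, $\mathbf j\in\mathbb Z^2$.*

**Theorem 2.** *Let $L\to\infty$ as $\varepsilon\to0$, with $L\le\varepsilon^{-2/3+\delta}$ and $0\le u\le\varepsilon^4$. With probability tending to one, there is a smooth $f\neq0$, supported in $|\phi|\le\varepsilon^{1/3}$, such that*

$$\|\mathcal L_uf\|\le\varepsilon^{5/2}\|f\| .\tag{4}$$

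*At $\lambda=\varepsilon^2$ the norm in (3) is then at least $1-o(1)$.*

Section II proves a Poincaré inequality just above the Lyapunov length, valid for all functions in a given sample. We borrow the use of two-point motion and of a Lyapunov function near the diagonal from the theory of time-dependent random flows [10]. The form of the inequality is modelled on kinetic Poincaré inequalities [11]. Section III deduces Theorem 1 and the Corollary, and Section IV treats small systems.

## II. SHORT-TIME DYNAMICS

We begin with the qualitative picture. In a time $T$ the angle changes by about $\theta=\varepsilon\sqrt T$, and the particle moves sideways by $T\theta$. This displacement reaches the correlation length at

$$\ell=\varepsilon^{-2/3}.$$

Trajectories separated only by the regulator should therefore become independent after a time of order $\ell\log(1/u)$. If this happens before they circle the torus, a slow mode should be almost constant on a box of sides $T$, $T\theta$, $\theta$. We now prove this.

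### A. Notation and statement

We may assume $\delta\le10^{-3}$. Take $\kappa$ to be a sufficiently small multiple of $\delta$, and put $N=\lceil\varepsilon^{-2\kappa}\rceil$. We write $X\lesssim Y$ for $X\le CY$, and $X\prec Y$ for $X\le N^CY$ with an absolute exponent $C$.

A quantity is *negligible* if it is $O(e^{-cN})$, and an event is *overwhelming* if its complement has negligible probability. Negligible quantities stay negligible when multiplied by powers of $\exp(\varepsilon^{-\kappa})$. This permits union bounds over nets in $\Gamma$. For example, Gaussian tail estimates bound the $C^3$ norms of $B$ and $\mathbf A$ by $N$ with overwhelming probability.

Let $Z_s=(\mathbf r_s,\phi_s)$ be the diffusion generated by

$$K=-\mathcal L_u^*=\mathbf n\cdot\nabla+\varepsilon B\partial_\phi+u\partial_\phi^2 .$$

It preserves volume. The symbols $E_z,P_z$ refer to its noise at fixed field, while $\mathbb E$ also averages over the field. Throughout,

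$$T=m\ell,\qquad \varepsilon^{-\delta/3}\le m\le\varepsilon^{-2\delta/3},\qquad\theta=\varepsilon\sqrt T=\sqrt m/\ell .$$

Euclidean motions $\xi=(\mathbf a,\vartheta)$ act on $\Gamma$, preserving volume, by $z\xi=(\mathbf r+R_\phi\mathbf a,\phi+\vartheta)$, where $R_\phi$ is the rotation. Define

$$Q_T=\{|a_1|\le T,\ |a_2|\le T\theta,\ |\vartheta|\le\theta\},\qquad d(\xi)=\|H(\cdot\,\xi)-H\|,\qquad\omega_T(H)=\sup_{Q_T}d .$$

We write $CQ_T$ for the box with all sides multiplied by $C$. Let ${\rm Var}(z;Q)$ be the variance of $H$ under the uniform probability on $zQ$. For a suitable constant $C_1$,

$$\omega_T(H)^2\lesssim\int{\rm Var}(z;C_1Q_T)\,dz,\qquad\int{\rm Var}(z;N^7Q_T)\,dz\prec\omega_T(H)^2.\tag{5}$$

Indeed, $\int{\rm Var}(z;Q)\,dz$ is half the mean of $d(\xi_1^{-1}\xi_2)^2$ over $Q\times Q$. The first bound follows by averaging $d(\xi)\le d(\xi\xi')+d(\xi')$ over $\xi'\in Q_T$. The second follows from subadditivity of $d$.

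**Proposition.** *With overwhelming probability, every smooth real $H$ satisfies*

$$\omega_T(H)^2\prec T\big(u\|\partial_\phi H\|^2+T\|KH\|^2\big).\tag{6}$$

*The same holds with $K^*$ in place of $K$.*

The second assertion follows from the first under $\phi\to\phi+\pi$, $B\to-B$.

### B. Motion across a slab

Choose Cartesian axes in which a given point of $\Gamma$ is $(0,0,0)$. We work in a region of diameter $\prec T\ll L$, where the field has its isotropic planar law. With $x$ as time and $p=\sin\phi$, the generator is

$$\tan\phi\,\partial_y+\varepsilon B\,\partial_p+u\,\partial_p\cos\phi\,\partial_p .$$

It preserves the flux measure $dy\,dp$ on the sections $x={\rm const}$, and killing can only decrease the transported measure. Its adjoint is the same dynamics in the reflected field, under $(x,p)\to(-x,-p)$.

Set $t=x/\ell$ and $V=\ell\int_0^\phi\sqrt{\cos\phi'}\,d\phi'$. This choice makes the noise additive. Kill the process outside the window $|y|,|V|\le\varepsilon^{-1/100}$, in which flux measure is proportional to $(1+o(1))\,dy\,dV$. Itô's formula gives

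$$dy=(V+f_1)\,dt,\qquad dV=\big(\partial_tI(t,y)+f_2\big)dt+\varsigma\,d\beta,\tag{7}$$

$$I(t,y)=\ell^{-1/2}\int_0^{\ell t}B(x,y)\,dx .$$

Here $\beta$ is a Brownian motion independent of the field and $\varsigma=\sqrt{2u}/\varepsilon\le2\varepsilon$. The corrections are

$$f_1=O(|V|^3\ell^{-2}),\qquad f_2=B\cdot O(V^2\ell^{-3/2})+O(u\ell|V|).$$

They and their first derivatives are $O(\varepsilon^{0.9})$.

Introduce

$$\mathcal W(t,y)=\ell^{-1/2}\iint_{1<x'<\ell t+1}\psi_1(y-y')\,W(dx',dy').$$

This is Brownian in $t$, with covariance $\gamma(y-y')$ per unit time. The trajectory is adapted to the filtration that reveals $\beta$ at the outset and $W$ up to $x'=\ell t+1$.

The difference $\varrho=I-\mathcal W$ involves only the strips $|x'|\le1$ and $|x'-\ell t|\le1$. So $\ell^{1/2}\varrho$ and its $y$-derivatives have bounded variance. With overwhelming probability, in the window and for $t\prec m$,

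$$\|B\|_{C^3}\le N,\qquad\|\varrho(t,\cdot)\|_{C^3}\le N\varepsilon^{1/3},\qquad|\beta_t|\le\varepsilon^{-1/4}.\tag{8}$$

In stochastic integrals we stop when (8) fails.

Since $y(t)$ is $C^1$, integration by parts shows that $w=V-\varrho(t,y)-\varsigma\beta$ obeys

$$dy=(w+f_3)\,dt,\qquad dw=dM+f_4\,dt,\qquad dM=\mathcal W(dt,y).\tag{9}$$

Here $f_3=f_1+\varrho+\varsigma\beta$ and $f_4=f_2-(V+f_1)\partial_y\varrho$. These functions and their first derivatives in $(y,w)$ are $O(\varepsilon^{0.3})$.

The martingale $M$ has bracket $\gamma(0)t$, so it is a Brownian motion. Thus the path is within $O(\varepsilon^{0.3}(1+t)^2)$ of the Kolmogorov diffusion $dy=V\,dt$, $dV=dM$. We denote the Gaussian transition kernel of the latter by $G_t$. Its widths are of order $t^{3/2}$ in $y$ and $t^{1/2}$ in $V$. All starting points below have $|y|,|V|\le\varepsilon^{-1/200}$, so leaving the window has negligible probability.

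**Lemma 1.** *In any field with $\|B\|_{C^1}\le N$, the killed transition density over an $x$-distance between $1$ and $2$ is $O(1/u\ell)$ in the variables $(y,V)$. Moreover, with overwhelming probability,*

$$\sup_{z\in\Gamma}P_z\Big(\sup_{s\le N^3T}|\phi_s-\phi_0|>N^2\theta\Big)\ \text{ is negligible}.\tag{10}$$

*Proof.* Use the variables $(x,y,v)$ with $v=V/\ell$. The drift differs from free flight by terms with derivatives $O(\varepsilon^{1/2})$. Extend it outside the window with the same bounds.

Condition on the noise except for its two coefficients along the constant and linear functions of $x$. The derivative of the endpoint with respect to these two standard Gaussians is $\sqrt{2u}\,(S_0+o(1))$, where $S_0$ is a fixed matrix with bounded inverse. The map is therefore injective, with Jacobian $\gtrsim u$. This gives the density bound.

For a fixed starting point, (9) makes the field average of the probability in (10) negligible, even with $N^2\theta/2$ as threshold. Cover $\Gamma$ by $O(L^2\ell)$ cells of spatial diameter $1/4$ and angular width $1/\ell$. From any point of a cell, run to one common section at a distance between $1$ and $2$. By the density bound, the supremum over the cell is at most $u^{-1}$ times an integral of such probabilities over a bounded set, up to a negligible error. Markov's inequality and a union bound give (10). ∎

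Now divide the $x$-axis into *blocks* $[jT,(j+1)T]$. Condition on $W$ in the *buffers* $|x-jT|\le1$. The fields in different blocks are then independent.

In the block $0\le t\le m$, freeze $\mathcal W$ at $t_1=m-2/\ell$, so that it is independent of the buffers. This changes $\varrho$ by a term of the same order. Put $h=\varepsilon^{1/10}$ and $t_0=m-h$. We add to (8) the overwhelming bound

$$\|J(t,\cdot)\|_{C^3}\le N\sqrt h,\qquad J(t,y)=I(t,y)-I(t_0,y),\qquad t_0\le t\le m .$$

By Markov's inequality, outside a negligible set of buffers these bounds are conditionally overwhelming in every block and in its reflection. We fix such buffers until the end of Sec. II D.

**Lemma 2.** *Condition also on $\beta$ and on the past up to a time $s\le m-1$. Outside a negligible set of these data, the law of $(y,V)$ at time $m$ is within $\varepsilon^{1/20}$ of $G_{m-s}((y_s,V_s),\cdot)$ in total variation.*

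*Proof.* At time $t_0$ the path is within $O(m^2\varepsilon^{0.3})$ of a Kolmogorov path. Moving the starting point of $G_h$ by this amount costs $O(m^2\varepsilon^{0.3}h^{-3/2})$ in total variation. It therefore suffices to treat $[t_0,m]$, starting from a known point $(y_0,V_0)$. There

$$V(t)-V_0=J(t,y(t))-\int_{t_0}^t\partial_yJ(t',y(t'))\,\dot y\,dt'+\int_{t_0}^tf_2\,dt'+\varsigma(\beta_t-\beta_{t_0}).\tag{11}$$

Let $e_1,e_2$ be orthonormal affine functions on $[t_0,t_1]$. The variables $\zeta_i=\gamma(0)^{-1/2}\int e_i\,\mathcal W(dt,y_0)$ are two standard Gaussian coordinates of $W$. Condition on all the others. Then $\partial_\zeta B=O(1)$ and, in $C^3$,

$$\partial_{\zeta_i}J=\gamma(0)^{-1/2}\gamma(y-y_0)\int_{t_0}^{t\wedge t_1}e_i+O(\ell^{-1}h^{-1/2}).$$

Hence our bounds persist, up to constants, throughout $|\zeta|\le N$.

Since $|\dot y|\lesssim\varepsilon^{-1/100}$, the right side of (11) is $J(t,y_0)+O(\varepsilon^{0.08}\sqrt h)$. Now differentiate (11) in $\zeta$. The terms containing $\partial_\zeta y$ or $\partial_\zeta V$ total at most $\varepsilon^{0.1}\sup|\partial_\zeta V|$. The others equal $\partial_\zeta J(t,y_0)+O(\varepsilon^{0.08}\sqrt h)$. So the same approximation holds for the derivative.

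Integrating once more for $y$, we find that the endpoint is

$$(y_0+hV_0,V_0)+S(\zeta+R(\zeta)),\qquad S\zeta=\int_{t_0}^{t_1}(m-t,1)\,\mathcal W(dt,y_0),$$

with $|R|+|\nabla R|\lesssim\varepsilon^{0.08}$ on $|\zeta|\le N$. By a change of variables, $\zeta+R(\zeta)$ is within $O(N\varepsilon^{0.08})$ of a standard Gaussian in total variation. Finally, $SS^{\top}$ is the covariance of $G_h$ up to a relative error $O(1/\ell h)$. ∎

### C. Separation of two trajectories

**Lemma 3.** *Start two particles at the same point $z$ in the same field. Give them independent noises for $t\le1/\ell$ and a common noise afterwards. Their averaged joint law at $t=m$ is within $O(\eta)$ of $G_m(z,\cdot)\otimes G_m(z,\cdot)$ in total variation, where $\eta=m^{-1/40}$.*

*Proof.* Measure $\beta$ from $t=1/\ell$, and put $\rho=y-y'$, $q=w-w'$, $r=|\rho|+|q|$. By Lemma 1, $r\ge u$ at that time except with probability $O(u)$.

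By (9), $(\rho,q)$ then evolves with generator

$$\mathcal A=q\partial_\rho+\bar\gamma(\rho)\partial_q^2,\qquad\bar\gamma=\gamma(0)-\gamma,$$

apart from drifts $O(\varepsilon^{0.3}\min(1,r))$. Here $\bar\gamma>0$ away from the origin, $\bar\gamma=\gamma_2\rho^2+O(\rho^4)$ with $\gamma_2>0$, and $\gamma=0$ for $|\rho|\ge2$.

Near the origin, $\mathcal A$ is approximated by $\mathcal A_0=q\partial_\rho+\gamma_2\rho^2\partial_q^2$, whose instability is classical [12]. We use an explicit Lyapunov function. Put

$$\alpha^3=\gamma_2/2,\qquad X=q+\alpha\rho,\qquad Y=\alpha\rho,\qquad j=\frac{X^2-Y^2}{X^2+Y^2}.$$

Direct differentiation gives

$$\mathcal A_0\tfrac12\log(X^2+Y^2)=\alpha j^2 .$$

Where $j=0$ we have $\mathcal A_0j^2=2\gamma_2\rho^2(\partial_qj)^2>0$. By homogeneity and compactness, $U_0=\frac12\log(X^2+Y^2)+c_1j^2$ satisfies $\mathcal A_0U_0\ge c>0$ for small $c_1$. Since $(\mathcal A-\mathcal A_0)U_0=O(r^2)$, we also have $\mathcal AU_0\ge c/2$ near the origin.

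Next, for large $C_2$, the function $U_1=\frac{q}{1+q^2}\arctan\rho+C_2\sqrt{1+q^2}$ satisfies

$$\mathcal AU_1\ge\frac{q^2}{(1+\rho^2)(1+q^2)}+\frac{\bar\gamma(\rho)}{(1+q^2)^{3/2}} .$$

Cut $U_0$ off outside a small neighbourhood of the origin and add a large multiple of $U_1$. The resulting function $U$ obeys

$$\mathcal AU\gtrsim\mathbf 1_{|\rho|\le2},\qquad|\nabla U|\lesssim\frac1{\min(1,r)},\qquad \log\min(1,r)-C\le U\le C(1+|q|).$$

Distinct trajectories with a common noise never meet. Itô's formula and $\mathbb E|q|\lesssim\sqrt m$ therefore give

$$\mathbb E\int_0^{t_1}\mathbf 1_{|\rho|\le2}\,dt\lesssim\sqrt m+\log(1/u)+m\varepsilon^{0.3}\lesssim\sqrt m .\tag{12}$$

Replace $dM'$ by an independent Brownian increment whenever $|\rho|\le2$. By Lévy's theorem, the resulting Brownian motion is independent of $M$. By (12) and Doob's inequality, it differs from $M'$ by $O(m^{1/4})$ in mean supremum.

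Let $m_1=m^{0.95}$. At time $m-m_1$ our pair is thus close to two independent Kolmogorov diffusions, with mean errors $O(m^{5/4})$ in $y$ and $O(m^{1/4})$ in $V$. Except with probability $O(\eta)$, we then have $|\rho|\ge\eta m^{3/2}$ and $|q|\le N\sqrt m$.

During the remaining time, each particle stays within $Nm_1^{3/2}$ of its line of free flight with overwhelming probability. These two strips are farther apart than the range of the field. Conditionally on the past and on $\beta$, the two paths killed on leaving their strips are therefore independent, and Lemma 2 applies to each.

Finally, the earlier errors change $G_{m_1}\otimes G_{m_1}$ in total variation by
$$O\big(m^{5/4}m_1^{-3/2}+m^{1/4}m_1^{-1/2}\big)=O(\eta).\qquad ∎$$

### D. From two trajectories to an operator bound

From now on measure $y$ in units of $m^{3/2}$ and $V$ in units of $m^{1/2}$. Then $G_m$ is a fixed Gaussian kernel. Let

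$$\mathcal R'=\{|y|\le N^5,\ |V|\le N^3\},\qquad\mathcal R=3\mathcal R'.$$

Let $P_j$ be the transition operator across block $j$, restricted to $L^2(\mathcal R)$. Set it to zero if $\|B\|_{C^1}>N$ in the window of that block. Let $G$ be the restriction of $G_m$.

Flux invariance bounds the norm of every product of the $P_j$ by $2$. In Hilbert–Schmidt norm, $\|G\|_{HS}\prec1$, while $\|P_j\|_{HS}\prec u^{-1}$ by Lemma 1.

Fix a deterministic real $F$ and write $\bar P_j=\mathbb EP_j$. Jensen's inequality for the noise after $t=1/\ell$ gives

$$\mathbb E|(P_j-G)F(z)|^2\le\int F\otimes F\ d\big(P^{(2)}-\bar P_j\otimes G-G\otimes\bar P_j+G\otimes G\big).$$

Here $P^{(2)}$ is the pair law of Lemma 3, and all kernels start at $z$.

Let $\pi_z$ be a marginal of the absolute value of this signed measure. Its mass is $O(\eta)$ by Lemma 3, and $\pi_z\le2(\bar P_j+G)(z,\cdot)$. The right side is at most $\int F^2d\pi_z$. Integrating over $z$, we obtain

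$$\mathbb E\|(P_j-G)F\|^2\le\int\pi F^2,\qquad0\le\pi\lesssim1,\qquad\int\pi\prec\eta,$$

where $\pi$ is the density of $\int\pi_z\,dz$.

Lemma 2 for the reflected next block gives the pointwise bound $\bar P_{j+1}^*\pi\lesssim\eta+\int\pi\prec\eta$. Independence of the blocks and $\mathbb E|P_{j+1}F|^2\le\bar P_{j+1}F^2$ then yield

$$\mathbb E\|(P_j-G)P_{j+1}F\|^2\prec\eta\|F\|^2 .\tag{13}$$

Call $N$ consecutive blocks a *trial*, and number them $1,\dots,N$. Put $b_j=\mathbb E\|P_j\cdots P_N\|_{HS}^2$. Apply (13) to the images of an orthonormal basis under $P_{j+2}\cdots P_N$. This gives

$$b_j\le N^C\eta\,b_{j+2}+N^C .$$

Now $N^C\eta\le1/2$, and $2^{-N/2}u^{-2}$ is negligible. Hence $b_3\prec1$. At this step the regulator drops out of the estimates.

One more application of (13), followed by Markov's inequality, shows that with probability at least $1/2$

$$\|\Delta\|_{HS}^2\prec\eta,\qquad\Delta=(P_1-G)P_2\cdots P_N .\tag{14}$$

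Place $N$ successive trials between $x=NT$ and $x=2N^2T$. They are independent given the buffers. With overwhelming probability, at least one of them satisfies (14).

### E. Proof of the Proposition

Choose a net of points $z_0$ whose boxes $z_0Q_T$ cover $\Gamma$. Fix a field for which (10) holds and every $z_0$ has a successful trial. The remaining argument applies to all $H$ at once.

For a given $z_0$, let $\mathcal T=z_0(N^6Q_T)$. Subtract from $H$ its mean on $\mathcal T$, and put

$$\mathcal E^2=\frac T{|Q_T|}\int_{\mathcal T}\big(u|\partial_\phi H|^2+T|KH|^2\big),\qquad\mathcal S^2=\mathcal E^2+{\rm Var}(z_0;N^6Q_T).$$

For two sections $x<x'$ of $\mathcal T$, write $Z_{[x']}$ for the point of arrival at the second. Itô's formula and flux invariance give

$$\int_{\mathcal R}E_z\big[|H(Z_{[x']})-H(z)|^2;\ \text{the path stays in }\mathcal T\big]\,dz\prec\mathcal E^2.\tag{15}$$

Average over $x'\in[x,x+T]$ and use (10). It follows that the $L^2(\mathcal R)$ norm of $H$ on each section of a trial is $\prec\mathcal S$.

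Let $H_0,H_N$ be the restrictions of $H$ to the first and last sections of the successful trial. Complete $P_1\cdots P_N(z,\cdot)$ and $GP_2\cdots P_N(z,\cdot)$ to probability measures $p_z$ and $\tilde p_z$ by adding a cemetery point, at which $H_N=0$. For $z\in\mathcal R'$, the cemetery has negligible $p_z$-mass by (10). Hence

$$\mathcal D(z)=\Big(\int|H_N-H_0(z)|^2dp_z\Big)^{1/2}\quad\text{satisfies}\quad\|\mathcal D\|_{L^2(\mathcal R')}\prec\mathcal E+\sqrt\eta\,\mathcal S .$$

Put $\Phi(z)=\int H_N\,d\tilde p_z$. By (14), $\|H_0-\Phi\|_{L^2(\mathcal R')}$ obeys the same bound.

The Gaussian kernel satisfies $\int\nabla_zG_m=0$. It also satisfies $|\nabla_zG_m|\le NG_m$, apart from a tail negligible in $L^1\cap L^2$. Up to a negligible multiple of $\mathcal S$, therefore,

$$|\nabla\Phi(z)|\le N\int|H_N-\Phi(z)|\,d\tilde p_z\le N\Big(\mathcal D(z)+|H_0-\Phi|(z)+\|\Delta(z,\cdot)\|_2\|H_N\|_2\Big).$$

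In the second step we replaced $\tilde p_z$ by $p_z$. The error is bounded as shown because $|H_N-\Phi(z)|-|\Phi(z)|$ vanishes at the cemetery and has modulus at most $|H_N|$.

The ordinary Poincaré inequality on $\mathcal R'$ now supplies a constant $c$ with

$$\|H_0-c\|_{L^2(\mathcal R')}\prec\mathcal E+\sqrt\eta\,\mathcal S .$$

By (10), a particle starting anywhere in a fixed multiple of $z_0Q_T$ reaches this rectangle, inside $\mathcal T$, with probability at least $1/2$. Use (15) and flux invariance once more. For every $z\in z_0Q_T$ we obtain

$${\rm Var}(z;C_1Q_T)\prec\mathcal E^2+\eta\,\mathcal S^2 .$$

Since $\mathcal T\subset z(N^7Q_T)$, integration over $z$ and (5) give (6) with an extra term $N^C\eta\,\omega_T(H)^2$ on the right. This term is absorbed into the left side. ∎

## III. LONG-TIME DYNAMICS

The Proposition shows that a slow mode has little fine structure. It remains to identify the equation for its smooth part. We again follow trajectories only for a time $T\ll L$, so returns to previously visited regions never have to be analysed.

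Fix

$$m=\varepsilon^{-\delta/2},\qquad\mu=m^{1/10},\qquad T_\pm=\mu^{\pm1}T .$$

The Proposition applies at $T_-$, $T$ and $T_+$. Assume first that $\lambda\ge\lambda_0:=\exp(-3\varepsilon^{-\kappa})$, and put $\sigma=\sqrt\lambda/\varepsilon\le1$. For smooth real $g,g'$ of norm at most one, let

$$H=\lambda(\lambda-K^*)^{-1}g',\qquad F=\lambda(\lambda-\bar K)^{-1}g,\qquad\bar K=-\mathcal L_{\rm eff}^* .$$

Both are smooth by Hörmander's theorem. We must bound $(H,g)-(g',F)$.

The energy identity gives $\|H\|\le1$, $u\|\partial_\phi H\|^2\le\lambda$ and $\|K^*H\|\le2\lambda$. Hence

$$\omega_T(H)\prec\theta\sigma,\qquad\omega_{T_\pm}(H)\prec\mu^{\pm1/2}\theta\sigma .\tag{16}$$

### A. Removal of high frequencies

Consider a spatial Fourier component of $F$ with wave number $k>0$. Measure $\phi$ from its wave vector, and normalise the corresponding component of $g$ to one. Then

$$\lambda F_k-ik\cos\phi\,F_k-\nu F_k''=\lambda g_k .$$

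Testing with $F_k$ gives $\|F_k'\|\lesssim\sigma$. Testing with $\cos\phi\,F_k$ and taking imaginary parts gives $k\|\cos\phi\,F_k\|^2\lesssim\nu\sigma\|F_k\|$. Integrating $(\sin\phi\cos\phi)'|F_k|^2$ by parts gives

$$\|F_k\|^2\le2\|\cos\phi\,F_k\|^2+2\|\cos\phi\,F_k\|\,\|F_k'\| .$$

Together these imply

$$\|F_k'\|\lesssim\sigma,\qquad\|F_k\|\lesssim\sigma\big[\nu/k+(\nu/k)^{1/3}\big].\tag{17}$$

The same bounds hold for the adjoint equation, and the first also holds for $k=0$.

Call a Fourier mode *high* if $k>\varepsilon^{5/4}$ or its angular frequency exceeds $\varepsilon^{-1/4}$. By (17), the high part of $\lambda(\lambda+\mathcal L_{\rm eff})^{-1}g'$ has norm $O(\varepsilon^{1/4})$.

The high part of $H$ is also small. By (16), a rotation through $\vartheta$ has $d\prec\theta+|\vartheta|$, and a forward step $s$ has $d\prec\theta+\varepsilon^{4/3}|s|$. A sideways step $s\sin\vartheta$ is the product of two rotations through $\pm\vartheta$ and two forward steps. Taking $\vartheta=\varepsilon^{1/24}$, we find $d\prec\varepsilon^{1/24}$ for every translation of length $\varepsilon^{-5/4}$.

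Average $d^2$ over the direction of this translation, which removes the dependence on $R_\phi$. Average it also over rotations with $|\vartheta|\le\varepsilon^{1/4}$. Plancherel's theorem bounds the high part of $H$ by $N^C\varepsilon^{1/24}$.

At this cost we may assume that $g$ has no high modes. Then (17) and repeated differentiation of the equation give

$$\|\partial_\phi^{j+1}F\|\lesssim\sigma\varepsilon^{-j/2},\qquad\|\nabla\partial_\phi^jF\|\lesssim\sigma\varepsilon^{3/2-j/2}\qquad(j\ge0).\tag{18}$$

Each further spatial derivative gains a factor $\varepsilon^{5/4}$. Note that $\theta\varepsilon^{-1/2}\le\varepsilon^{1/7}$. By the Sobolev inequality on a box, (18) remains true, with $\prec$, when each derivative is replaced by its supremum over $z(N^7Q_T)$.

Put

$$\mathsf r=(e^{TK}-1-T\bar K)F .$$

The two resolvent equations give

$$(H,\mathsf r)=\lambda\int_0^T(H-g',e^{sK}F)\,ds-\lambda T(H,F-g).$$

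By (10) and (18), $\|e^{sK}F-F\|\prec\theta$. So $(H,g)-(g',F)$ differs from $(H,\mathsf r)/\lambda T$ by $O(N^C\theta)$. Since $\lambda T=\theta^2\sigma^2$, it suffices to prove

$$|(H,\mathsf r)|\prec\mu^{-1/2}\theta^2\sigma^2 .\tag{19}$$

Paths violating (10) contribute negligibly to all the estimates that follow, and we omit them.

### B. Local averages of the deflection

Let $\Pi_\pm H(z)=\int H(z\xi)\chi_\pm(\xi)\,d\xi$, where $\chi_\pm$ is a fixed smooth probability density rescaled to $Q_{T_\pm}$. Define

$$a_1(z)=E_z(\phi_T-\phi_0),\qquad a_2(z)=\tfrac12E_z(\phi_T-\phi_0)^2 .$$

By (10), $|a_1|\prec\theta$ and $a_2\prec\theta^2$.

**Lemma 4.** *With overwhelming probability,*

$$\|\Pi_-^*a_1\|_\infty\prec\theta/\mu,\qquad\|\Pi_-^*a_2-\nu T\|_\infty\prec\theta^2/\mu .\tag{20}$$

*Proof.* Both averages have Lipschitz constants polynomial in $1/\varepsilon$, so it suffices to treat the points of a net. We use (9) without buffers.

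The time needed to advance a distance $T$ in $x$ is $T+O(N^CT\theta^2)=T+o(1)$. Hence, outside a negligible event,

$$\ell(\phi_T-\phi_0)=M_m+O(\varepsilon^{1/4}).$$

Disintegrate the averaging measure along the sections. It is a mixture of measures of mass $O(\mu^3)$, with density $O(\mu^3m^{-2})$ in the variables $(y,V)$ of (7), supported in $|V|\lesssim\sqrt m$.

Stop each path if $|M|$ reaches $N\sqrt m$. Average $M$ over one of these measures and over $\beta$. The result $\bar M$ is a martingale in the filtration of the field.

By flux invariance, the unstopped paths put mass $O(N\mu^3m^{-3/2})$ in any $y$-interval of length $4$. Since $\gamma$ vanishes outside $[-2,2]$, the bracket satisfies the deterministic bound $[\bar M]_m\lesssim N\mu^6m^{-1/2}$. Thus $\bar M_m$ has Gaussian tails on a scale

$$\prec\mu^3m^{-1/4}\le\sqrt m/\mu .$$

The same argument applies to $M_t^2-\gamma(0)t=2\int M\,dM$, with an extra factor $2N\sqrt m$. These tail bounds pass to mixtures by Minkowski's inequality. The effect of stopping has negligible mean, so Markov's inequality removes it. Finally, $\gamma(0)m/2\ell^2=\nu T$. ∎

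### C. Elimination of the fast modes

Split $H=H_s+H_f$, with $H_s=\Pi_+H$. Write $\partial_\parallel=\mathbf n\cdot\nabla$ and $\partial_\perp=\mathbf n^\perp\cdot\nabla$. Differentiating $\chi_+$ and using (16), we find

$$\|\partial_\phi H_s\|\prec\sigma,\qquad T\|\partial_\parallel H_s\|\prec\mu^{-1/2}\theta\sigma,\qquad T\|\partial_\perp H_s\|\prec\sigma/\mu .\tag{21}$$

A further $\partial_\phi$, $\partial_\parallel$ or $\partial_\perp$ divides these bounds by the corresponding side of $Q_{T_+}$. They too hold for the suprema over $z(N^7Q_T)$.

*The fast part.* By (16) and (21),

$$\|H_f\|\prec\mu^{1/2}\theta\sigma,\qquad\|(1-\Pi_-)H_f\|\prec\mu^{-1/2}\theta\sigma .$$

Taylor's formula, (18) and $T\|\bar KF\|\le2\theta^2\sigma^2$ give

$$\|\mathsf r-a_1\partial_\phi F\|\prec\varepsilon^{1/7}\theta\sigma .$$

In particular $\|\mathsf r\|\prec\theta\sigma$. The oscillation of $\partial_\phi F$ over a box has $L^2$ norm $\prec\varepsilon^{1/7}\sigma$, so (20) gives $\|\Pi_-^*\mathsf r\|\prec\theta\sigma/\mu$. Therefore

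$$|(H_f,\mathsf r)|\le|((1-\Pi_-)H_f,\mathsf r)|+|(H_f,\Pi_-^*\mathsf r)|\prec\mu^{-1/2}\theta^2\sigma^2 .\tag{22}$$

*The slow part.* Invariance of volume gives the exact identity

$$(H_s,\mathsf r)=T(H_s,\varepsilon B\partial_\phi F)+(\nu-u)T(\partial_\phi H_s,\partial_\phi F)-\int dz\,E_z\int_0^T[H_s(Z_t)-H_s(z)]\,KF(Z_t)\,dt,\tag{23}$$

where $t$ is now physical time. We show that the first term is small and that the other two nearly cancel.

Since $B=\nabla\cdot\mathbf A$, integration by parts in $\mathbf r$ and $\phi$ gives

$$(H_s,B\partial_\phi F)=\int\mathbf A\cdot\big(\partial_\phi H_s\,\nabla F-\partial_\phi F\,\nabla H_s\big).$$

The first contribution is $\prec\varepsilon^{3/2}\sigma^2$. For the second, write $\mathbf A=\mathbf A_1+\partial_\parallel\mathbf A_2$, with

$$\mathbf A_1=\frac1T\int_0^T\mathbf A(\mathbf r+t\mathbf n)\,dt,\qquad\mathbf A_2=-\int_0^T\Big(1-\frac tT\Big)\mathbf A(\mathbf r+t\mathbf n)\,dt .$$

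These fields are Gaussian, and $\mathbf A$ has finite range. With overwhelming probability, $|\mathbf A_1|\prec T^{-1/2}$ and $|\mathbf A_2|\prec T^{1/2}$ everywhere. Integrate $\partial_\parallel$ by parts and use (18) and (21). The second contribution is then $\prec T^{-3/2}\sigma^2=\varepsilon m^{-3/2}\sigma^2$. So the first term of (23) is $\prec m^{-3/2}\theta^2\sigma^2$.

In the last term of (23), the increment of $H_s$ has norm $\prec\theta\sigma$. The parts $\mathbf n\cdot\nabla F$ and $u\partial_\phi^2F$ of $KF$ therefore contribute $\prec\varepsilon^{1/7}\theta^2\sigma^2$. What remains is the expectation of $\int_0^T\Psi(t,\phi_t-\phi_0)\,d\Theta_t$, where

$$\Theta_t=\varepsilon\int_0^tB(\mathbf r_{t'})\,dt',\qquad\Psi(t,\vartheta)=[H_s(\mathbf r_t,\phi_0+\vartheta)-H_s(z)]\,\partial_\phi F(\mathbf r_t,\phi_0+\vartheta).$$

For $|\vartheta|\le2N^2\theta$, the velocity $\dot{\mathbf r}_t$ makes an angle $\prec\theta$ with $\mathbf n(\phi_0+\vartheta)$. Hence (18) and (21) supply a function $\mathcal M(z)\geq0$ with $\int\mathcal M\prec\sigma^2$ such that

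$$|\partial_\vartheta\Psi|\le\mathcal M,\qquad T|\partial_t\Psi|+\big|\Psi-\vartheta\,(\partial_\phi H_s\,\partial_\phi F)(z)\big|\le\mu^{-1/2}\theta\,\mathcal M .$$

Outside a negligible event, the noise $\phi_t-\phi_0-\Theta_t$ is $\prec\varepsilon\theta$. The total variation of $\Theta$ is $\prec\varepsilon T$. Replacing $\phi_t-\phi_0$ by $\Theta_t$ thus costs $\prec\theta^3\mathcal M$. After this replacement,

$$\int_0^T\Psi(t,\Theta_t)\,d\Theta_t=\int_0^{\Theta_T}\Psi(T,\vartheta)\,d\vartheta-\int_0^T\!\!\int_0^{\Theta_t}\partial_t\Psi\,d\vartheta\,dt .$$

The right side equals $\frac12\Theta_T^2(\partial_\phi H_s\,\partial_\phi F)(z)$, with an error $\prec\mu^{-1/2}\theta^2\mathcal M$. Within the accuracy of (19), the last integral in (23) is therefore $\int a_2\,\partial_\phi H_s\,\partial_\phi F$.

Applying $\Pi_-$ changes $\partial_\phi H_s\,\partial_\phi F$ by $\prec\sigma^2/\mu$ in $L^1$. So (20) allows us to replace $a_2$ by $\nu T$. This cancels the second term of (23), apart from a remainder $\prec uT\sigma^2\le\varepsilon^2\theta^2\sigma^2$.

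Together with (22), this proves (19). The events used do not depend on $\lambda$, $g$ or $g'$. Hence the norm in (3) is at most $N^C\mu^{-1/2}\le\varepsilon^{\delta/50}$ for all $\lambda\in[\lambda_0,\varepsilon^2]$.

It remains to consider $\lambda<\lambda_0$. The two resolvents agree on constants and preserve functions of zero mean. On the latter, (17) makes $\lambda_0(\lambda_0+\mathcal L_{\rm eff})^{-1}$ smaller than any power of $\varepsilon$. For either operator $\mathcal L$ and any $f$ of zero mean, it follows that $\|\mathcal Lf\|\gtrsim\lambda_0\varepsilon^{-\delta/50}\|f\|$. Accretivity gives $\|(\lambda+\mathcal L)f\|\ge\|\mathcal Lf\|$, so the norm in (3) is again $O(\varepsilon^{\delta/50})$. Theorem 1 is proved. ∎

### D. The spectrum

Rescale the torus to unit size, so that all operators act on one space. Under norm convergence of compact operators, nonzero eigenvalues converge with their algebraic multiplicities [13]. An eigenvalue $E$ of $\mathcal L_u$ corresponds to the eigenvalue $\lambda/(\lambda+E)$ in (3). It therefore suffices to find the norm limit of $\lambda(\lambda+\mathcal L_{\rm eff})^{-1}$, or of its adjoint.

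If $L\nu\to0$, take $\lambda=\varepsilon^2$. By (17), the sectors $k\ne0$ have norm $O((L\nu)^{1/3})$. The sector $k=0$ is governed by $-\nu\partial_\phi^2$. This gives case 1.

If $L\nu\to s$, take the same $\lambda$. Each sector converges to the stated Mathieu operator by bounded perturbation, and (17) controls large $|\mathbf j|$ uniformly. This gives case 2.

If $L\nu\to\infty$, take $\lambda=D(2\pi/L)^2$, so that $\sigma\to0$. By (17), the sector $\mathbf j\ne0$ has norm $O(\sigma+1/|\mathbf j|)$. For fixed $\mathbf j$ we have $k=O(\nu\sigma)$ and $F_k=\langle F_k\rangle+O(\sigma)$, where the brackets denote the angular mean. Testing the equation with $\cos\phi$, and then with $1$, gives

$$\langle\cos\phi\,F_k\rangle=\frac{ik}{2\nu}\langle F_k\rangle+O(\sigma^2),\qquad(\lambda+Dk^2)\langle F_k\rangle=\lambda\langle g_k\rangle+O(\lambda\sigma).$$

The limit in this sector is $(1+|\mathbf j|^2)^{-1}$ times the projection onto constants. This gives case 3. ∎

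## IV. REGULAR DYNAMICS IN SMALL SYSTEMS

When $L\ll\ell$, a particle moving almost parallel to the $x$-axis crosses the same strip of field many times. It feels the average along that strip as a static force, and can be trapped by it. We turn this observation into a proof of Theorem 2.

Put

$$\mu_0^2=\varepsilon L^{3/2}\le\varepsilon^{3\delta/2},\qquad s=x/L,\qquad J(s,y)=L^{-1/2}\int_0^{Ls}B(x,y)\,dx .$$

Let $j(s,y)=J(s,y)-sJ(1,y)$, which has period one in $s$. Define $U$ locally by $U'=-J(1,\cdot)$. With probability tending to one, any fixed number of $y$-derivatives of $J$ are bounded by $\log(1/\varepsilon)$ for $0\le s\le1$. Below, $\Lambda$ denotes a fixed power of this logarithm, which may change from line to line.

In the variables $y$ and $P=L\mu_0^{-1}\sin\phi-\mu_0j(s,y)$, the noiseless motion has the Hamiltonian

$$\mu_0\big[k_0(P+\mu_0j)+U(y)\big]=\mu_0\big[\tfrac12P^2+U(y)+O(\mu_0\Lambda)\big],$$

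where $k_0'(P)=P(1-\mu_0^2P^2/L^2)^{-1/2}$ and $k_0(0)=0$. The error estimate holds, with derivatives in $(y,P)$, for $|P|\le2\log(1/\varepsilon)$.

The Gaussian process $J(1,\cdot)$ has covariance $\gamma$. The two variables $U(y_0\pm1)-U(y_0)$ have a fixed nondegenerate joint law, because $\psi_1*\mathbf 1_{[0,1]}$ and its unit translate are linearly independent. So both exceed $1$ with a fixed positive probability. Trials at points $y_0$ spaced by $5$ are independent. Since $L\to\infty$, such a potential well exists with probability tending to one.

We now apply the standard averaging procedure [14]. Suppose the Hamiltonian is $\mu_0[h_0(y,P)+\mu_0^ih_1(s,y,P)]$, and let $\bar h_1$ be the mean of $h_1$ over $s$. A periodic canonical transformation with generating function $-\mu_0^{i+1}\int_0^s(h_1-\bar h_1)$ brings it to the form

$$\mu_0\big[h_0+\mu_0^i\bar h_1+O(\mu_0^{i+1}\Lambda)\big].$$

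After a number of steps depending only on $\delta$, we obtain a smooth periodic function

$$\mathcal I(s,y,P)=\tfrac12P^2+U(y)-U(y_0)+O(\mu_0\Lambda),\qquad|d\mathcal I/ds|\le\varepsilon^3 ,$$

where $d/ds$ is the derivative along the motion. Its first two derivatives in $P$ are $O(\Lambda)$.

Let $\chi$ be smooth, equal to $1$ below $1/4$ and to $0$ above $1/2$. Put $f=\chi(\mathcal I)$ for $\cos\phi>0$, $|y-y_0|<1$, $|P|<\log(1/\varepsilon)$, and $f=0$ elsewhere. Because of the well, $f$ vanishes near the boundary of this region and is smooth on $\Gamma$. It equals one on a fraction at least $1/\Lambda$ of its support, and that support lies in $|\phi|\le\Lambda\mu_0/L\le\varepsilon^{1/3}$.

Pointwise,

$$|\mathcal L_uf|\lesssim\varepsilon^3+\Lambda\,uL^2/\mu_0^2=\varepsilon^3+\Lambda\,u\sqrt L/\varepsilon\lesssim\Lambda\varepsilon^{8/3}.$$

This proves (4). It follows that

$$\big(f,\varepsilon^2(\varepsilon^2+\mathcal L_u)^{-1}f\big)\ge(1-\varepsilon^{1/2})\|f\|^2 .$$

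On the other hand, $F=\varepsilon^2(\varepsilon^2+\mathcal L_{\rm eff})^{-1}f$ satisfies $\|F\|+\|\partial_\phi F\|\lesssim\|f\|$. The Sobolev inequality in $\phi$ and the narrow support of $f$ give $|(f,F)|\lesssim\varepsilon^{1/6}\|f\|^2$. Theorem 2 follows. ∎

We conclude that the kinetic operator of Izyumov and Simons gives the low-lying spectrum of an individual sample, with no additional modes near the origin. The limiting rates are independent of the regulator, which may be smaller than $1/\tau_{tr}$ by a stretched exponential factor. The size that the sample must exceed is the Lyapunov length $\varepsilon^{-2/3}$, rather than the correlation length.

Three questions are not settled here: the limit $u\to0$ at fixed $\varepsilon$, the damping of modes with large imaginary part, and the Wigner–Dyson statistics predicted in Ref. [2] for the quantum problem.

## References

[1] B. A. Muzykantskii and D. E. Khmelnitskii, JETP Lett. **62**, 76 (1995); A. V. Andreev, B. D. Simons, O. Agam and B. L. Altshuler, cond-mat/9605204.

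[2] A. V. Izyumov and B. D. Simons, *Classical and Quantum Dynamics in a Random Magnetic Field*, cond-mat/9903169.

[3] I. L. Aleiner and A. I. Larkin, cond-mat/9603121.

[4] I. V. Gornyi and A. D. Mirlin, cond-mat/0107552; K. B. Efetov and V. R. Kogan, cond-mat/0211258.

[5] B. S. White, SIAM J. Appl. Math. **44**, 127 (1984).

[6] H. Kesten and G. C. Papanicolaou, Commun. Math. Phys. **78**, 19 (1980).

[7] D. Dürr, S. Goldstein and J. L. Lebowitz, Commun. Math. Phys. **113**, 209 (1987); T. Komorowski and L. Ryzhik, math-ph/0505083.

[8] G. Bal, T. Komorowski and L. Ryzhik, Commun. Math. Phys. **242**, 81 (2003); T. Komorowski and L. Ryzhik, math-ph/0505082.

[9] S. Dyatlov and M. Zworski, arXiv:1407.8531; A. Drouot, arXiv:1607.03841.

[10] D. Dolgopyat, V. Kaloshin and L. Koralov, Ann. Probab. **32**, 1 (2004); J. Bedrossian, A. Blumenthal and S. Punshon-Smith, arXiv:1911.01561; W. Cooperman, G. Iyer and S. Son, arXiv:2403.19858.

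[11] D. Albritton, S. Armstrong, J.-C. Mourrat and M. Novack, Anal. PDE **17**, 1953 (2024).

[12] H. L. Frisch and S. P. Lloyd, Phys. Rev. **120**, 1175 (1960); B. I. Halperin, Phys. Rev. **139**, A104 (1965).

[13] T. Kato, *Perturbation Theory for Linear Operators* (Springer), Ch. IV, §3.

[14] V. I. Arnold, V. V. Kozlov and A. I. Neishtadt, *Mathematical Aspects of Classical and Celestial Mechanics*, 3rd ed. (Springer), Ch. 6.
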